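# A short proof of the PEGE2 regret bound for combinatorial partial monitoring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaudhuri and Tewari showed that their algorithm PEGE2 has regret $O(\log T)$ when the optimal action is unique and well separated, and $O(T^{2/3}\log T)$ otherwise, independently of the number of actions. We give a short, self-contained proof for the same algorithm with the same parameters. The main observation is that the stopping rule of the first stage limits the second stage to a quarter as many phases, each of constant expected cost. The proof also improves the worst-case bound to $O(T^{2/3})$. The other three theorems of their paper take a few lines each.

## 1. Setting

We use the model of Lin et al. [2] in the form given by Chaudhuri and Tewari [1]. Theorem numbers and formulas quoted from [1] refer to the arXiv version of August 2016.

### The game

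Outcomes $\theta(1),\theta(2),\dots\in[0,1]^n$ are i.i.d. with unknown mean $\theta^*$. In round $t$ the learner picks an action $x$ from a possibly infinite set $\mathcal X$ and observes $M_x\theta(t)$. Its expected reward is $\bar r(x,\theta^*)$. The matrices $M_x$ and the function $\bar r$ are known, and each $\bar r(x,\cdot)$ is $R$-Lipschitz on Euclidean $\mathbb R^n$. Put

$$\Delta_x=\max_y\bar r(y,\theta^*)-\bar r(x,\theta^*),\qquad \Delta=\inf_{\Delta_x>0}\Delta_x,\qquad \Delta_{\max}=\sup_x\Delta_x .$$

The regret at horizon $T\ge2$ is $\mathrm{Reg}(T)=\mathbb E\sum_{t\le T}\Delta_{x(t)}$. We may assume that some action is suboptimal.

As in [1], maximizers exist and $\Delta_{\max}\le R_{\max}$, where $R_{\max}$ is the known bound on expected rewards. This inequality is used throughout the proofs of [1], and it holds whenever rewards are nonnegative.

There is a set $\sigma=\{x_1,\dots,x_m\}$ of actions whose stacked feedback matrix $M_\sigma$ has rank $n$. The matrices $A_i=(M_\sigma^\top M_\sigma)^{-1}M_{x_i}^\top M_{x_i}$ sum to the identity. Write

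$$\beta=\sqrt n\sum_{i=1}^m\|A_i\|,\qquad L=R\beta,\qquad D=\sum_{x\in\sigma}\Delta_x,\qquad C=mR_{\max}.$$

A **sweep** plays each action of $\sigma$ once, at a cost in regret of $D\le C$. If its outcomes are $\theta_1,\dots,\theta_m$, its feedback determines the unbiased estimate $Z=\sum_iA_i\theta_i$ of $\theta^*$. Let $\hat\theta_k$ be the average of these estimates over $k$ sweeps. The **greedy action** $\hat x_k$ is a maximizer of $\bar r(\cdot,\hat\theta_k)$.

The **margin** at $\theta$ is the best reward minus the second best, counted with multiplicity:

$$G(\theta)=\max_x\bar r(x,\theta)-\sup_{x\ne y}\min\{\bar r(x,\theta),\bar r(y,\theta)\}.$$

Put $g=G(\theta^*)$ and $\hat g_k=G(\hat\theta_k)$. Then $g=\Delta$ if the optimal action is unique, and $g=0$ otherwise.

### The algorithm PEGE2

This is Algorithm 3 of [1]. Set

$$T_0=\Big(\frac{2LT}{C}\Big)^{2/3},\qquad N=\lfloor T_0\rfloor+1,\qquad w_b=L\sqrt{\frac{\log(4e^2b^2T)}{b}} .$$

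* **Stage 1.** For $b=1,\dots,N$, make a sweep and test whether $\hat g_b>6w_b$. Stop as soon as the test passes. Let $\tau\le N$ be the number of sweeps made.
* **Commit.** If no test passed, play $\hat x_N$ for the rest of the game.
* **Stage 2.** Otherwise put $h=\hat g_\tau^2/(9L^2)$ and restart the estimates. In phase $b=1,2,\dots$, make one sweep and then play the greedy action $\lfloor e^{hb}\rfloor$ times.

In [1] the test also checks that the empirical maximizer is unique. This is implied by $\hat g_b>0$.

## 2. Known results and what is new

Lin et al. [2] obtained regret $O(T^{2/3}\log T)$, and $O(\log T)$ when the optimum is unique. Their bounds depend on $\log|\mathcal X|$. Chaudhuri and Tewari removed that dependence. With

$$T_1=\frac{256L^2}{\Delta^2}\log\frac{512e^2L^2T}{\Delta^2},$$

their main theorem reads as follows in our notation.

> **Theorem 4 of [1].** If the optimum is not unique, the regret of PEGE2 is at most
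> $$B_1=2C^2T_0\sqrt{\log(4e^2T^3)}+R_{\max}.$$
> If it is unique and $T_1<T_0$, the regret is at most
> $$B_2=CT_1+\frac{36DL^2\log T}{\Delta^2}+\frac{8e^2L^2}{\Delta^2}+R_{\max}.$$
> If it is unique and $T_0\le T_1$, the regret is $O(T^{2/3}\log T)$.

The only earlier proof I know is the original one. Later work analyses other algorithms, for linear rewards [3] or for finite games with contexts [4], and does not give this statement.

We prove the following.

**Theorem 1.** *PEGE2 satisfies these bounds.*

**(a)** *For every outcome distribution,* $\ \mathrm{Reg}(T)\le C\big(\tfrac94T_0+4\big)+R_{\max}$.

**(b)** *If $g=0$, then* $\ \mathrm{Reg}(T)\le C\big(\tfrac32T_0+1\big)+R_{\max}$.

**(c)** *If $g>0$, put $a=64L^2/\Delta^2$, $\ S=4a\log(32a\sqrt T)$ and $S_+=\max(S,0)$. If $S\le\frac74T_0$, then*
$$\mathrm{Reg}(T)\le C(S_++4)+R_{\max}.$$

Parts (a) and (b) remove the factors $\log T$ and $\sqrt{\log T}$ from the bounds of [1]. Part (c) removes the two middle terms of $B_2$.

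Section 4 deduces Theorem 4 of [1] with its constants. Read literally, that statement has a scaling slip ($C^2$ for $C$ in $B_1$), and it ignores rounding in two degenerate regimes. The appendix shows that it is false without these corrections. Theorem 1 holds in those regimes too.

**What is simpler.** The original proof has four layers:

1. two lemmas derived from Hayes's inequality for vector-valued martingales [5];
2. a separate regret theorem for Stage 2;
3. a three-part gap-estimation theorem, proved by six chains of comparisons between true and empirical best and second-best actions;
4. a four-case analysis that uses both upper and lower bounds on the stopping time.

Our proof uses only scalar concentration. It never identifies a best or second-best action, because the margin is Lipschitz. It charges Stage 2 directly to Stage 1, so it needs no lower bound on the stopping time and no separate treatment of small and intermediate gaps.

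**Credit.** Bounding the norm of an average by a second moment and bounded differences is standard; see, for example, [7, Proposition 12]. Bounding the cost of a greedy phase through a moment of the estimation error follows Rusmevichientong and Tsitsiklis [8]. The new step is the charging argument built on (4) below.

## 3. The proof

We use the bounded differences inequality [6]. If a function $F$ of $k$ independent variables changes by at most $c$ when one variable is changed, then

$$\Pr(F\ge\mathbb EF+t)\le e^{-2t^2/(kc^2)}\qquad(t\ge0).$$

(To recall the proof, reveal the variables one at a time. Each increment of the conditional mean of $F$ is conditionally centred and lies in an interval of length $c$. The second derivative of its conditional log moment generating function is a variance, so it is at most $c^2/4$. Hence $\mathbb Ee^{\lambda(F-\mathbb EF)}\le e^{k\lambda^2c^2/8}$, and Markov's inequality with $\lambda=4t/(kc^2)$ finishes the proof.)

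### 3.1 Estimation

Put $\varepsilon_k=R\|\hat\theta_k-\theta^*\|$. Replacing $\theta^*$ by $\hat\theta_k$ moves every reward by at most $\varepsilon_k$. It therefore moves each of the two terms of $G$ by at most $\varepsilon_k$. Consequently

$$\Delta_{\hat x_k}\le2\varepsilon_k,\qquad |\hat g_k-g|\le2\varepsilon_k. \tag{1}$$

**Lemma.** *For $k\ge1$ and $u\ge0$ we have $\Pr(\varepsilon_k\ge uL/\sqrt k)\le2e^{-u^2}$. Moreover,*

$$\mathbb E\Delta_{\hat x_k}\le\min\Big\{\frac L{\sqrt k},\ 2\Delta_{\max}e^{-k\Delta^2/(4L^2)}\Big\}. \tag{2}$$

*Proof.* Let $z=(\frac12,\dots,\frac12)$. Every sweep estimate satisfies

$$\|Z-z\|=\Big\|\sum_iA_i(\theta_i-z)\Big\|\le\beta/2 .$$

Thus $\mathbb E\|Z-\theta^*\|^2\le\mathbb E\|Z-z\|^2\le\beta^2/4$. Independence and Jensen's inequality give $\mathbb E\varepsilon_k\le L/(2\sqrt k)$.

Changing one sweep changes $\varepsilon_k$ by at most $L/k$. So for $u\ge\frac12$,

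$$\Pr(\varepsilon_k\ge uL/\sqrt k)\le e^{-2(u-1/2)^2}=e^{1/2-u^2-(u-1)^2}\le2e^{-u^2}.$$

For $u<\frac12$ the claimed bound exceeds $1$.

By (1), $\mathbb E\Delta_{\hat x_k}\le2\mathbb E\varepsilon_k$, and $\hat x_k$ is optimal unless $\varepsilon_k\ge\Delta/2$. This gives (2). ∎

### 3.2 Proof of Theorem 1

Outcomes are i.i.d., so we may supply the two stages from two independent infinite sequences of sweeps. Let $\mathcal E$ be the event that the first sequence has $\varepsilon_b\le w_b$ for all $b$. By the lemma,

$$\Pr(\mathcal E^c)\le\sum_{b\ge1}\frac1{2e^2b^2T}<\frac1T .$$

So $\mathcal E^c$ contributes at most $R_{\max}$ to the regret. On $\mathcal E$ we have $|\hat g_b-g|\le2w_b$, and hence

$$\text{test } b \text{ passes}\ \Longrightarrow\ g>\tfrac23\hat g_b>0,\qquad\quad \text{test } b \text{ fails}\ \Longrightarrow\ g\le8w_b. \tag{3}$$

**Charging Stage 2 to Stage 1.** Condition on a first sequence in $\mathcal E$ for which Stage 2 starts. By (3), $g=\Delta$ and $6w_\tau<\hat g_\tau<\frac32\Delta$. Squaring and dividing by $9L^2$ gives

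$$\frac{4\log T}{\tau}<h<\frac{\Delta^2}{4L^2}. \tag{4}$$

Phase $b$ lasts more than $e^{hb}$ rounds. So the left inequality shows that at most $\lceil\tau/4\rceil$ phases begin within the horizon. The right inequality and (2) show that phase $b$ has expected cost at most

$$C+e^{hb}\cdot2R_{\max}e^{-b\Delta^2/(4L^2)}\le3C .$$

Thus, given any first sequence in $\mathcal E$, Stages 1 and 2 together have expected cost at most

$$C\tau+3C\lceil\tau/4\rceil\le C\big(\tfrac74(\tau-1)+4\big). \tag{5}$$

**Committing.** Since $\Delta_{\hat x_N}\ge0$, the commit step contributes at most

$$T\,\mathbb E\Delta_{\hat x_N}\le\frac{TL}{\sqrt{T_0}}=\tfrac12CT_0. \tag{6}$$

**(a)** Add (5), (6) and $R_{\max}$, and use $\tau-1\le T_0$.

**(b)** By (3), Stage 2 does not occur on $\mathcal E$. Add $C(T_0+1)$, (6) and $R_{\max}$.

**(c)** Suppose that $\mathcal E$ holds and test $b$ fails. Squaring $\Delta\le8w_b$ and using $\log(ey)\le y$ gives

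$$b\le2a\log(2eb\sqrt T)=\frac S2+2a\log\frac{eb}{16a}\le\frac S2+\frac b8 .$$

So $\frac74b\le S$. Since $\frac74N>\frac74T_0\ge S$, test $N$ cannot fail, and the algorithm does not commit on $\mathcal E$. If $\tau>1$, test $\tau-1$ failed, so in all cases $\frac74(\tau-1)\le S_+$. Add (5) and $R_{\max}$. ∎

## 4. Deduction of Theorem 4 of [1]

**The optimum is not unique.** Assume $T_0\ge1$, as [1, Theorem 3] requires of Stage 1. Part (b) gives

$$\mathrm{Reg}(T)\le\tfrac52CT_0+R_{\max}\le2CT_0\sqrt{\log(4e^2T^3)}+R_{\max}.$$

The right side is the bound that the calculation in [1] actually yields. It is at most the printed $B_1$ whenever $C\ge1$.

**The optimum is unique and $T_1<T_0$.** Since $T_1=4a\log(8e^2aT)$,

$$T_1-S=4a\log(e^2\sqrt T/4)>2a. \tag{7}$$

So part (c) applies. If $\Delta\le2L$, then $a\ge16$ and $S_++4\le T_1$. Therefore

$$\mathrm{Reg}(T)\le CT_1+R_{\max}\le B_2 .$$

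The case $\Delta>2L$ is degenerate. Indeed, $\sum_iA_i=I$ gives $L\ge R\sqrt n$, so the same action is optimal for every $\theta\in[0,1]^n$. Here (c) gives $C\max(T_1,0)+R_{\max}$ plus the rounding term $4C$. Some such term is necessary.

**The optimum is unique and $T_0\le T_1$.** Part (a) gives $O(T^{2/3})$, uniformly over outcome distributions. ∎

## 5. The other theorems of [1]

Nothing in this section is needed for Theorem 1.

### Gap estimation

Theorem 3 of [1] concerns Stage 1 with an arbitrary threshold $T_0\ge1$, and with $1/\delta$ in place of $T$ for some $\delta\in(0,1)$. Make this substitution in $w_b$, $S$ and $T_1$. Then $\Pr(\mathcal E)\ge1-\delta$, and the following hold on $\mathcal E$.

* If the optimum is not unique, no test passes, by (3).
* If test $b$ passes, then $|\hat g_b-\Delta|\le2w_b<\hat g_b/3$. Hence $\frac34\Delta<\hat g_b<\frac32\Delta$. Also $\Delta>4w_b$, so $b>16L^2\Delta^{-2}\log(4e^2/\delta)$.
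* If the optimum is unique and $T_1<T_0$, the proof of (c) shows that a test passes within $1+\frac47S_+$ sweeps. By (7), this is at most $T_1$ when $\Delta\le2L$.

Up to integer rounding, these are the claims of that theorem, with $\frac12\Delta$ improved to $\frac34\Delta$.

### The two anytime schedules

**Theorem 2.**

**(a)** *Suppose phase $b$ consists of one sweep and $\lfloor\sqrt b\rfloor$ greedy rounds. Then*
$$\mathrm{Reg}(T)\le(D+L)\big\lceil(3T/2)^{2/3}\big\rceil .$$

**(b)** *Suppose $\Delta>0$ and $h>0$, and phase $b$ consists of $b$ sweeps and $\lfloor e^{hb}\rfloor$ greedy rounds. With $K=\lceil(\log T)/h\rceil$,*
$$\mathrm{Reg}(T)\le D\,\frac{K(K+1)}2+\frac{12\sqrt{2\pi}\,L\Delta_{\max}}{\Delta}\,e^{2h^2L^2/\Delta^2}.$$

*Proof.* (a) By (2), each phase has expected cost at most $D+L$. The first $k$ phases last at least $\sum_{b\le k}\sqrt b\ge\frac23k^{3/2}$ rounds.

(b) At most $K$ phases begin, which gives the first term. Put $s=2L/\Delta$. By (2), the greedy rounds of phase $b$ have expected cost at most

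$$2\Delta_{\max}\,e^{hb-b(b+1)/(2s^2)}\le6\Delta_{\max}\int_b^{b+1/3}e^{hy-y^2/(2s^2)}\,dy,$$

because $(b+\frac13)^2\le b(b+1)$. The intervals are disjoint, and the integral over $\mathbb R$ equals $\sqrt{2\pi}\,s\,e^{h^2s^2/2}$. ∎

Part (a) removes the factor $\sqrt{\log T}$ from Theorem 1 of [1]. It also restores a necessary factor $(3/2)^{2/3}$ in the number of phases.

Part (b) gives Theorem 2 of [1] with $4e^2$ improved to $12$. The first term there is $D(\log T/h)^2$, which ignores rounding. It is at least our first term once $\log T\ge4h$.

## Appendix. Corrections to [1]

**The statements.** Take $n=1$ and $\theta(t)=0$ for all $t$. Let $\sigma$ consist of one action that reveals $\theta$ and pays $\eta\theta$. Add one or two *blind* actions that reveal nothing and pay $\lambda$, where $\lambda\ge\eta>0$. Then $L=\eta$ and $C=D=\Delta=R_{\max}=\lambda$.

1. *The factor $C^2$ in $B_1$.* Take two blind actions, $\eta=\lambda$ and $T=32$. Then $T_0=16$ and the regret is $17\lambda$. The printed $B_1$ is $\lambda+O(\lambda^2)$ as $\lambda\to0$.
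2. *Rounding in $B_1$ when $T_0<1$.* Take two blind actions, and put two copies of the revealing action in $\sigma$. The first sweep costs $2\lambda$, while $B_1\to\lambda$ as $\eta\to0$.
3. *Rounding in $B_2$ when $\Delta>2L$.* Take one blind action, $\lambda=1$ and $\eta=1/T$. For large $T$ we have $T_1<T_0$, and the first test passes. Each stage makes a sweep, so the regret is at least $2$, while $B_2\to1$.
4. *Theorems 1 and 2 of [1].* Take one blind action and $\lambda=1$. The first schedule has regret asymptotic to $(3T/2)^{2/3}$, while its printed bound tends to $T^{2/3}+1$ as $\eta\to0$. The second has regret at least $1$, while its printed bound tends to $0$ when $\eta=h^{-2}$ and $h\to\infty$.

**The proof.** Our argument also closes two gaps in the original proof.

First, [1] quotes Hayes's tail bound for $k$ steps as $2e^2e^{-t^2/k}$, whereas [5] proves $2e^2e^{-t^2/(2k)}$. Our lemma recovers the exponent that [1] needs, because the sweep estimates lie in a ball of radius $\beta/2$.

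Second, the Stage 2 bound in [1] contains the factor $(\Delta^2/(4L^2)-h)^{-1}$. The gap estimate used there does not keep this factor bounded. Our cost of $3C$ per phase holds however close $h$ is to $\Delta^2/(4L^2)$.
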